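\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
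\numberwithin{equation}{section}

\begin{document}
\title[The total depth of congruences]{On the total depth of congruences between automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Klosin and Kramer showed that the exponents of the prime power congruences between a Hecke eigenform $\pi_0$ and the other eigenforms in a given space add up to at least the length $\eta$ of the congruence module. We replace this linear bound by an exponential one. If the cotangent space at $\pi_0$ is killed by the $c$-th power of a uniformizer and $\eta\ge 2c$, then the sum is at least $2c\exp(\eta/2c-1)$. The Hecke algebra need not be a complete intersection or Gorenstein, and the exponent is optimal up to a factor $2\log 2$. For complete intersections we obtain the best possible bound. We apply both results to Eisenstein congruences of squarefree level.
\end{abstract}

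\maketitle

\section{Introduction}
Fix a prime $p\ge5$, and let $N$ be a product of $r$ distinct primes, each congruent to $1$ modulo $p$ but not modulo $p^2$. Consider the weight $2$ cusp forms on $\Gamma_0(N)$ on which the Atkin--Lehner involution $w_\ell$ acts as $-1$ for every prime $\ell\mid N$. Let $f_1,\dots,f_n$ represent the systems of Hecke eigenvalues in this space. Take a finite extension of $\bfQ_p$ containing these eigenvalues, with uniformizer $\varpi$ and ramification index $e$. Let $m_i$ be maximal such that the $T_q$-eigenvalue of $f_i$ is $1+q$ modulo $\varpi^{m_i}$ for all primes $q\nmid Np$. A theorem of Berger, Klosin and Kramer \cite{BKK}, combined with Ohta's formula for the index of the Eisenstein ideal \cite{Ohta}, gives $\frac1e\sum m_i\ge r$. For $r=1$ this is an equality. For large $r$ it is far from the truth: we show (Proposition \ref{eis}) that
\begin{equation}\label{intro1}
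\frac1e\sum_{i=1}^n m_i\ \ge\ 4\exp\Big(\frac r4-1\Big)\qquad (r\ge4).
\end{equation}

This is an instance of a general phenomenon. Let $\pi_0$ be an eigenform on a reductive group, and let $\Pi$ be a finite set of other systems of eigenvalues, all with values in a $p$-adic valuation ring $\Oo$. Let $\bfT$ be the Hecke algebra of $\Pi$, and let $J\subset\bfT$ be the image of the annihilator of $\pi_0$ (see section \ref{s4}). Write $\eta$ for the length of the congruence module $\bfT/J$, and $D$ for the \emph{total depth}, that is, the sum over $\Pi$ of the exponents of the congruences with $\pi_0$. The main theorem of \cite{BKK} says that $D\ge\eta$. Equality holds exactly when $J$ is principal (see \cite[Theorem 2.1]{Hsu}). Hsu \cite{Hsu} identified $D$ with the Hilbert--Samuel multiplicity of $J$, and suggested using this to say more in the non-principal case.

Our bounds involve the cotangent space
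$$J/J^2\cong\Oo/\varpi^{c_1}\oplus\dots\oplus\Oo/\varpi^{c_g},\qquad c=c_1\ge\dots\ge c_g\ge1,$$
which in practice is controlled by a Selmer group. With no assumption on the structure of $\bfT$ we prove (Theorem \ref{main}) that
\begin{equation}\label{intro2}
D\ \ge\ 2c\,\exp\Big(\frac{\eta}{2c}-1\Big)\qquad\text{if }\eta\ge2c.
\end{equation}
The right side equals $\eta$ when $\eta=2c$ and is larger from there on. We also prove that the number $n$ of members of $\Pi$ congruent to $\pi_0$ satisfies
\begin{equation}\label{intro3}
\eta\ \le\ 2c\log(n+1).
\end{equation}
(Logarithms are natural.) This should be compared with the inequality $\eta\le c_1+\dots+c_g$ in Wiles' numerical criterion \cite{Wiles95,DDT}, where $g$ can be as large as $n$. If the local Hecke algebra of $\Pi\cup\{\pi_0\}$ is a complete intersection, we obtain (Proposition \ref{ci})
\begin{equation}\label{intro4}
D\ \ge\ c_1+2c_2+4c_3+\dots+2^{g-1}c_g,
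\end{equation}
and for every choice of the $c_i$ there is an algebra attaining this bound.

We expect the optimal form of \eqref{intro2} to be $D\ge c\,(2^{\eta/c}-1)$. We prove this for complete intersections and for $\eta\le 2c$, but not in general. What remains open is the base of the exponential, which lies between $\exp(1/2)=1.648\ldots$ and $2$ (Remark \ref{open}).

Section \ref{s2} contains the commutative algebra. Section \ref{s3} treats Eisenstein congruences and proves \eqref{intro1}. In section \ref{s4} we pass to general automorphic forms, and section \ref{s5} gives further examples.

Several ideas come from earlier work. As is noted in \cite{BKK}, versions of the linear bound were used by Wiles \cite{Wiles88} and Diamond \cite{Diamond}. Our proof of \eqref{intro2} passes from functions vanishing to high order on a finite set to functions vanishing simply. This principle goes back to Skoda and Waldschmidt, and it underlies the uniform bounds on symbolic powers in \cite{ELS,MS}. Like Murayama \cite{Murayama}, we implement it with a big Cohen--Macaulay algebra and a Brian\c con--Skoda theorem; the versions we use are those of \cite{Bhatt} and \cite{RS,MMRS}. The final convexity argument is modeled on that of de Fernex, Ein and Musta\c t\u a \cite{dFEM}.

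\section{Commutative algebra}\label{s2}

Let $E/\bfQ_p$ be a finite extension, where now $p$ is any prime. Write $\Oo$ for its ring of integers, $\varpi$ for a uniformizer, $\bfF$ for the residue field and $v$ for the valuation with $v(\varpi)=1$. Lengths are taken over $\Oo$, and $\bfN=\{0,1,2,\dots\}$. For an injective endomorphism $\alpha$ of a finite free $\Oo$-module $L$ one has
\begin{equation}\label{det}
\len(L/\alpha L)=v(\det\alpha).
\end{equation}

Let $T\subset\Oo^n$ be a local $\Oo$-subalgebra of finite index, and let $J\subsetneq T$ be an ideal of finite index. The image of $J$ in the $j$-th factor is $\varpi^{m_j}\Oo$ for some $m_j\ge1$. Define $D$, $\eta$ and $c=c_1\ge\dots\ge c_g\ge1$ by
$$D=\sum_{j=1}^n m_j,\qquad J\cap\Oo=\varpi^\eta\Oo,\qquad J/J^2\cong\bigoplus_{i=1}^g\Oo/\varpi^{c_i}.$$
If $\Oo\to T/J$ is onto, as it is in all our applications, then $\eta=\len(T/J)$. From $\varpi^\eta J\subset J^2$ and $\varpi^cJ\subset J^2$ we get
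\begin{equation}\label{mc}
m_j\le c\le\eta\qquad(1\le j\le n).
\end{equation}
We also use the local ring $T_0=\Oo\cdot1\oplus(0\times J)\subset\Oo\times\Oo^n$.

In \cite[Theorem 2.1]{BKK} the $n$ factors are grouped into $s$ blocks, with images $T_i$ and $J_i$ of $T$ and $J$. It is shown there that $\sum_i\len(T_i/J_i)\ge\len(T/J)$ if all $J_i$ are principal and $\#\bfF\ge s$. When the $J_i$ are principal the left side equals $D$, by \eqref{det}. So we may forget the blocks and bound $D$.

\begin{thm}\label{main}
Put $y=\eta/2c$. Then $y\le g/2$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $y\ge1$, then
$\displaystyle D\ge 2c\Big(\frac{g-1}{g-y}\Big)^{g-1}\ge 2c\exp(y-1)$.
\item In all cases,
$\displaystyle n+1\ge\Big(\frac{g}{g-y}\Big)^{g}\ge\exp(y)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{cube}
Given $c_1\ge\dots\ge c_g\ge1$, take
$$T_0=\Oo[x_1,\dots,x_g]/(x_1^2-\varpi^{c_1}x_1,\dots,x_g^2-\varpi^{c_g}x_g).$$
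Its homomorphisms to $\Oo$ are indexed by the subsets $A\subset\{1,\dots,g\}$, with $x_i\mapsto\varpi^{c_i}$ for $i\in A$ and $x_i\mapsto0$ otherwise. Let $T$ and $J$ be the images of $T_0$ and $(x_1,\dots,x_g)$ in $\prod_{A\ne\emptyset}\Oo$. Then $J/J^2$ has the given invariants, $\eta=\sum c_i$ and $m_A=c_{\max A}$. If all $c_i$ equal $c$, then $y=g/2$, $n+1=2^g$ and $D=c\,(2^{\eta/c}-1)$. So the first inequality in (ii) is sharp for every $g$. Also, $\exp(y)$ cannot be replaced by $\exp(Cy)$ in (i) or (ii) for any $C>2\log2$.
\end{rem}

The next proposition covers the range $y<1$, and it gives the optimal bound for complete intersections. Its first part is elementary.

\begin{prop}\label{ci}
\begin{enumerate}[\rm(i)]
\item One has $D\ge\len(T/J)$ and $D\ge\eta+c_2+\dots+c_g\ge2\eta-c$.
\item If $T_0$ is a complete intersection, then for every integer $t\ge1$
$$\sum_{j=1}^n\min(m_j,t)\ \ge\ \sum_{i=1}^g2^{i-1}\min(c_i,t).$$
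In particular \eqref{intro4} holds. The rings of Remark \ref{cube} give equality for all $t$.
\end{enumerate}
\end{prop}

We begin by choosing coordinates. An unramified extension of $\Oo$ changes none of the invariants above, and it preserves complete intersections. So we assume that $\#\bfF>n+1$. For each $j$, the elements of $J$ whose $j$-th coordinate has valuation $>m_j$ define a proper subspace of $J/(\varpi J+J^2)$. These $n$ subspaces do not cover it. Hence there is $\xi_1\in J$ whose $j$-th coordinate has valuation $m_j$ for all $j$. Complete it to a system $\xi_1,\dots,\xi_g\in J$ generating the $\Oo$-module $J/J^2$. Since $J^k\subset\varpi J$ for large $k$, Nakayama's lemma shows that $J$ is spanned over $\Oo$ by the non-constant monomials in the $\xi_i$.

Let $a_j\in(\varpi\Oo)^g$ be the vector of $j$-th coordinates of $\xi_1,\dots,\xi_g$. The $a_j$ are distinct and non-zero, because $J$ has finite index in $\Oo^n$. Put
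$$S=\Oo[[x_1,\dots,x_g]],\qquad\fp_0=(x_1,\dots,x_g),$$
$$\fp_j=(x_1-a_{j1},\dots,x_g-a_{jg}),\qquad\fb_k=\bigcap_{j=1}^n\fp_j^k .$$
Then $S/(\fp_0\cap\fb_1)=T_0$ and $S/\fb_1=\Oo+J$, and $\fp_0$ maps onto $J$. Therefore
\begin{equation}\label{b1}
\fb_1+\fp_0=(\varpi^\eta,x_1,\dots,x_g).
\end{equation}

\begin{lemma}\label{fitting}
One has $\eta\le c_1+\dots+c_g$.
\end{lemma}
\begin{proof}
This is the usual determinant argument. Choose generators $\xi'_i$ of the ideal $J$ of $\Oo+J$ with $\varpi^{c_i}\xi'_i=\sum_k A_{ik}\xi'_k$ and $A_{ik}\in J$. The determinant of $\diag(\varpi^{c_i})-(A_{ik})$ kills $J$, so it is zero. Hence $\varpi^{c_1+\dots+c_g}\in J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ci}]
(i) By \eqref{det}, $D=\len(T/\xi_1T)\ge\len(T/J)$. For $T'=\Oo+J$ we get in the same way $D=\eta+\len(J/\xi_1T')$. The module $J/\xi_1T'$ surjects onto $J/(\Oo\xi_1+J^2)$, whose length is at least $c_2+\dots+c_g$. Now use Lemma \ref{fitting}.

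(ii) We use the mixed multiplicity $\mult(\fq_0,\dots,\fq_g)$ of $g+1$ proper ideals of finite colength in $S$. It has the following properties \cite[Chapter 17]{HS}. In each argument it takes products to sums, and it does not increase when an ideal is enlarged. If all $\fq_i$ equal one parameter ideal $\fq$, it is $\len(S/\fq)$. Finally, it is at most $\len S/(f_0,\dots,f_g)$ for any system of parameters with $f_i\in\fq_i$.

Write $T_0=S/(f_1,\dots,f_g)$. The linear terms of the $f_i$ form a presentation matrix of $J/J^2$. After applying an element of $\GL_g(\Oo)$ to the $f_i$, we may thus assume that $f_i\in\varpi^{c_i}\fp_0+\fp_0^2$. Put $\fn_d=(\varpi^d)+\fp_0$ and $d_i=\min(c_i,t)$, so that $f_i\in\fn_{d_i}\fn_t$. As $\#\bfF^\times>n$, there is $u\in\Oo^\times$ such that $f_0=\varpi^t-ux_1$ satisfies $v(f_0(a_j))=\min(m_j,t)$ for all $j$. By \eqref{det},
$$t+\sum_{j=1}^n\min(m_j,t)=\len(T_0/f_0T_0)\ge\mult(\fn_t,\fn_{d_1}\fn_t,\dots,\fn_{d_g}\fn_t).$$
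Expand the right side into $2^g$ terms, indexed by the set $A$ of those $i$ for which the factor $\fn_{d_i}$ is chosen. The term with $A=\emptyset$ is $t$. If $\max A=i$, all ideals in the term lie in $\fn_{d_i}$, so the term is at least $\len(S/\fn_{d_i})=d_i$. There are $2^{i-1}$ such sets $A$.
\end{proof}

The proof of Theorem \ref{main} rests on three facts about the ideals $\fb_k$. Their size is measured by $D$ (Lemma \ref{colength}). They contain elements whose constant term has valuation about $2ck$ (Lemma \ref{H}). On the other hand, their elements cannot have a lowest term that is too small in terms of $\eta$ (Proposition \ref{root}).

\begin{lemma}\label{colength}
For $k\ge1$ one has $\len S/(\fb_k+x_1S)=\binom{k+g-1}{g}D$.
\end{lemma}
\begin{proof}
The ideals $\fp_j$ become pairwise comaximal after inverting $\varpi$. So $S/\fb_k$ has finite index in $\prod_{j=1}^nS/\fp_j^k$. The $j$-th factor is $\Oo$-free of rank $\binom{k+g-1}{g}$, and $x_1-a_{j1}$ acts nilpotently on it. Since $v(a_{j1})=m_j$, the claim follows from \eqref{det}.
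\end{proof}

\begin{lemma}\label{H}
For $k\ge1$ there is $H_k\in\fb_k$ with $H_k(0)=\varpi^{2c(k-1)+gc}$.
\end{lemma}
\begin{proof}
Since $\varpi^c\xi_i\in J^2$, there are polynomials $h_i\in\Oo[x]$ with no terms of degree $\le1$ such that $f_i=\varpi^cx_i-h_i$ vanishes at all $a_j$. Write $f$ for the column vector $(f_i)$. Choose a $g\times g$ matrix $B$ over $\Oo[x,z]$, where $z=(z_1,\dots,z_g)$, with
\begin{equation}\label{bez}
f(x)-f(z)=B(x,z)\,(x-z).
\end{equation}
Comparing linear terms shows that $B(0,0)$ is $\varpi^c$ times the identity.

The map $X\mapsto\varpi^{-2c}f(\varpi^cX)$ has coefficients in $\Oo$, and it is the identity up to terms of degree $\ge2$. So it has a formal inverse $\psi$ with coefficients in $\Oo$ and $\psi(0)=0$. Put $\zeta(u)=\varpi^c\psi(\varpi^{-2c}u)$, with $u=(u_1,\dots,u_g)$. Then $f(\zeta(u))=u$, and
$$\det B(x,\zeta(u))=\sum_{\gamma\in\bfN^g}\varpi^{-2c|\gamma|}\Delta_\gamma(x)\,u^\gamma\qquad\text{with }\Delta_\gamma\in\Oo[x].$$
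Define
$$H_k=\sum_{|\gamma|<k}\varpi^{2c(k-1-|\gamma|)}\Delta_\gamma\, f^\gamma\in\Oo[x].$$
Its constant term is $\varpi^{2c(k-1)}\det B(0,0)$, as required.

Fix $j\ge1$ and work in the local ring $E[[x-a_j]]$. The $f_i(x)$ lie in its maximal ideal. So $z=\zeta(f(x))$ is defined, has entries in the maximal ideal, and satisfies $f(z)=f(x)$. As $a_j\ne0$, some entry of $x-z$ is a unit, and \eqref{bez} forces $\det B(x,z)=0$. But $H_k\equiv\varpi^{2c(k-1)}\det B(x,z)$ modulo the $k$-th power of the maximal ideal. Thus $H_k$ vanishes to order at least $k$ at $a_j$, which means that $H_k\in\fp_j^k$.
\end{proof}

For the third fact we need two deep results. For a domain $R$, let $R^+$ be its integral closure in an algebraic closure of its fraction field, and let $\widehat{R^+}$ be the $p$-adic completion of $R^+$.

\begin{thm}\label{cited}
Let $R$ be a complete Noetherian local domain of mixed characteristic $(0,p)$.
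\begin{enumerate}[\rm(a)]
\item {\rm(Bhatt \cite[Corollary 5.17]{Bhatt})} Every system of parameters of $R$ is a regular sequence on $\widehat{R^+}$. Hence, if $R$ is regular, $\widehat{R^+}$ is flat over $R$ \cite[6.7]{HH}.
\item {\rm(Rodr\'iguez-Villalobos and Schwede \cite[Corollary 5.1]{RS}; also \cite[Corollary C]{MMRS})} If an ideal $\fc\subset R$ is generated by $g$ elements, then the integral closure of $\fc^g$ is contained in $\fc\widehat{R^+}$.
\end{enumerate}
\end{thm}
Part (b) refines a theorem of Heitmann \cite[Theorem 4.2]{Heitmann}.

For $0\ne F\in S$, let $x^\alpha$ be the monomial occurring in $F$ with lexicographically smallest exponent $\alpha=(\alpha_1,\dots,\alpha_g)$, and let $\beta$ be the valuation of its coefficient. Put $\nu(F)=(\alpha_1,\dots,\alpha_g,\beta)$. This is a valuation with values in the lexicographically ordered group $\bfZ^{g+1}$. We use the same notation on $\ov S=S/x_1S=\Oo[[x_2,\dots,x_g]]$. If $F$ has non-zero image $\ov F\in\ov S$, then $\nu(F)=(0,\nu(\ov F))$.

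\begin{lemma}\label{notin}
Let $q\ge1$, and let $0\ne F\in S$ have $\nu(F)=(\alpha_1,\dots,\alpha_g,\beta)$ with all $\alpha_i<q$ and $\beta<q\eta$. Then no $q$-th root of $F$ lies in $(\varpi^\eta,x_1,\dots,x_g)S^+$.
\end{lemma}
\begin{proof}
We keep $\eta$ fixed and use induction on the number of variables. If there are none, compare valuations. Otherwise, suppose that $\Phi^q=F$ and that $\Phi$ lies in the given ideal. Write $F=x_1^{\alpha_1}G$ with $G\in S$ and $\ov G\ne0$. Choose $t\in S^+$ with $t^q=x_1$. Then $\Psi=\Phi/t^{\alpha_1}$ is a $q$-th root of $G$, so it lies in $S^+$.

The ring $M=S^+/(\varpi^\eta,x_2,\dots,x_g)$ is unchanged if $S^+$ is replaced by $\widehat{S^+}$. By Theorem \ref{cited}(a), $x_1$ is a non-zero-divisor on $M$, and hence so is $t$. In $M$ we have $t^{\alpha_1}\Psi\in t^qM$ with $\alpha_1<q$. Cancelling $t^{\alpha_1}$ gives
$$\Psi\in(t,\varpi^\eta,x_2,\dots,x_g)S^+.$$
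Reduce modulo a prime of $S^+$ lying over $x_1S$. The quotient is isomorphic to $\ov S{}^{+}$, and $t$ maps to zero. We obtain a $q$-th root of $\ov G$ in $(\varpi^\eta,x_2,\dots,x_g)\ov S{}^+$. Since $\nu(\ov G)=(\alpha_2,\dots,\alpha_g,\beta)$, this contradicts the induction hypothesis.
\end{proof}

\begin{prop}\label{root}
Let $q\ge1$ and $0\neq F\in\fb_{gq}$, with $\nu(F)=(\alpha_1,\dots,\alpha_g,\beta)$. If all $\alpha_i<q$, then $\beta\ge q\eta$.
\end{prop}
\begin{proof}
Choose $\Phi\in S^+$ with $\Phi^q=F$. The ring $R=S[\Phi]$ is a complete Noetherian local domain with $R^+=S^+$. For $1\le j\le n$ we have $\Phi^q\in(\fp_j^g)^q$, so $\Phi$ is integral over $(\fp_jR)^g$. As $\fp_j$ has $g$ generators, Theorem \ref{cited}(b) gives $\Phi\in\fp_j\widehat{S^+}$. Flat extensions commute with finite intersections of ideals, so $\Phi\in\fb_1\widehat{S^+}$. By \eqref{b1}, $\Phi$ lies in $(\varpi^\eta,x_1,\dots,x_g)\widehat{S^+}$. This ideal contains a power of $p$, so $\Phi\in(\varpi^\eta,x_1,\dots,x_g)S^+$. Now apply Lemma \ref{notin}.
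\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{fitting} gives $y\le g/2$. In particular $g\ge2$ in (i). In each of (i) and (ii) the second inequality follows from $1-x\le\exp(-x)$.

(i) Let $\ov\fb_k$ be the image of $\fb_k$ in $\ov S$, and put $\Gamma_k=\nu(\ov\fb_k\setminus\{0\})\subset\bfN^g$. The coordinates on $\bfN^g$ are $(\alpha_2,\dots,\alpha_g,\beta)$. We claim that
\begin{equation}\label{count}
\#(\bfN^g\setminus\Gamma_k)\le\binom{k+g-1}{g}D.
\end{equation}
Let $\ov S_{\ge\gamma}$ and $\ov S_{>\gamma}$ be the ideals defined by $\nu\ge\gamma$ and $\nu>\gamma$. If $\gamma=(\alpha,\beta)\notin\Gamma_k$, then $\varpi^\beta x^\alpha$ lies in $\ov\fb_k+\ov S_{\ge\gamma}$ but not in $\ov\fb_k+\ov S_{>\gamma}$. So any $r$ points $\gamma_1<\dots<\gamma_r$ outside $\Gamma_k$ give a chain
$$\ov\fb_k+\ov S_{\ge\gamma_1}\supsetneq\dots\supsetneq\ov\fb_k+\ov S_{\ge\gamma_r}\supsetneq\ov\fb_k.$$
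Thus \eqref{count} follows from Lemma \ref{colength}.

Since $\Gamma_k+\Gamma_l\subset\Gamma_{k+l}$, the set $\bigcup_k\frac1k\Gamma_k$ is stable under rational convex combinations. Its closure $P\subset\bfR^g$ is therefore convex. Put $z^*=\frac1g(1,\dots,1,\eta)$, and let $U$ be the open set of points that are smaller than $z^*$ in every coordinate. Then $P\cap U=\emptyset$. For otherwise there is $F\in\fb_k$ with $\ov F\ne0$ and $\frac1k\nu(\ov F)\in U$, and then $F^g\in\fb_{gk}$ contradicts Proposition \ref{root} with $q=k$.

Choose a non-zero linear form $w=w_2\alpha_2+\dots+w_g\alpha_g+w_0\beta$ with $\sup_Uw\le\inf_Pw$. Its coefficients are non-negative, since it is bounded above on $U$. So $\sup_Uw=w(z^*)>0$, and we may normalize $w(z^*)=1$. Then
\begin{equation}\label{support}
w_0\eta+w_2+\dots+w_g=g,\qquad\text{and}\qquad w\ge k\ \text{ on }\Gamma_k.
\end{equation}
By \eqref{count}, at most $\binom{k+g-1}{g}D$ points of $\bfN^g$ satisfy $w<k$. Hence all coefficients of $w$ are positive. The number of these points is at least the volume $k^g/(g!\,w_0w_2\cdots w_g)$ of the corresponding simplex. Letting $k\to\infty$ we find
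\begin{equation}\label{vol}
D^{-1}\le w_0w_2\cdots w_g.
\end{equation}

By Lemma \ref{H}, $\Gamma_k$ contains $(0,\dots,0,2c(k-1)+gc)$. Letting $k\to\infty$ in \eqref{support} gives $2cw_0\ge1$. So $u=w_0\eta$ satisfies $1\le y\le u<g$. The function $u(g-u)^{g-1}$ decreases on $[1,g]$. Hence \eqref{support}, \eqref{vol} and the inequality of arithmetic and geometric means give
$$\frac1D\le\frac u\eta\Big(\frac{g-u}{g-1}\Big)^{g-1}\le\frac y\eta\Big(\frac{g-y}{g-1}\Big)^{g-1}.$$
As $y/\eta=1/2c$, this proves (i).

(ii) We apply (i) to tensor powers. The local ring $T_0^{\otimes k}$ has finite index in $\Oo^{(n+1)^k}$. Let $I_k$ be the kernel of its first coordinate. Dropping that coordinate maps $T_0^{\otimes k}$ onto a ring $T^{(k)}$, and it maps $I_k$ isomorphically onto an ideal $J^{(k)}$. We have $I_k/I_k^2\cong(J/J^2)^{\oplus k}$, so this pair has invariants $c$ and $kg$ in place of $c$ and $g$.

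The integer $\eta$ is characterized by the fact that $(\varpi^\eta,0,\dots,0)$ is a primitive vector of the lattice $T_0$. A tensor product of primitive vectors is primitive, so $\eta$ is replaced by $k\eta$. For $ky\ge1$, part (i) and \eqref{mc} now give
$$c\,(n+1)^k\ \ge\ 2c\Big(\frac{kg-1}{kg-ky}\Big)^{kg-1}.$$
Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{rem}\label{open}
In view of Remark \ref{cube}, the natural optimal statement is
\begin{equation}\label{conj}
D\ge c\,(2^{\eta/c}-1).
\end{equation}
For $\eta\le2c$ it follows from Proposition \ref{ci}(i) and \eqref{mc}, because $2x\ge2^x$ on $[1,2]$. For complete intersections it follows from \eqref{intro4} and Lemma \ref{fitting}. Indeed, the numbers $s_i=(c_1+\dots+c_i)/c\le i$ satisfy $2^{s_i}-2^{s_{i-1}}\le2^{i-1}c_i/c$. We have neither a proof nor a counterexample in general.

In the graded analogue, $T_0$ is the coordinate ring of $n+1$ points in projective space. The condition $c=1$ says that the quadrics through them cut out the first point locally, and $\eta$ is the least degree of a form separating that point from the others. So \eqref{conj} is a relative of the generalized Cayley--Bacharach conjecture of Eisenbud, Green and Harris \cite{EGH}; see \cite{OAI} for recent work in characteristic zero. There, however, the quadrics must meet in a finite scheme, while here only one point is required to be isolated.
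\end{rem}

\section{Eisenstein congruences of squarefree level}\label{s3}

Let $p\ge5$, and let $N$ be squarefree and prime to $p$. Fix signs $\varepsilon=(\varepsilon_\ell)_{\ell\mid N}$, not all equal to $+1$. Let $S_2(N)^\varepsilon$ be the space of weight $2$ cusp forms on $\Gamma_0(N)$ on which each $w_\ell$ acts by $\varepsilon_\ell$. Let $\Pi$ be the set of systems of eigenvalues of the $T_q$, for primes $q\nmid Np$, on this space. Fix an embedding $\ov\bfQ\hookrightarrow\ov\bfQ_p$, and take $E$ to contain all the eigenvalues, with ramification index $e$. For $\lambda\in\Pi$ put $m_\lambda=\min_qv(\lambda(T_q)-1-q)$. Finally set
$$\eta_0=\sum_{\ell\mid N}\val_p(\ell+\varepsilon_\ell),\qquad h=\max_{\ell\mid N}\val_p(\ell^2-1),$$
and assume that $\eta_0>0$. The theorem of \cite{BKK} yields $\frac1e\sum m_\lambda\ge\eta_0$ (cf.\ \cite[\S3]{Hsu}).

\begin{prop}\label{eis}
\begin{enumerate}[\rm(i)]
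\item If $\eta_0\ge4h$, then
$$\frac1e\sum_{\lambda\in\Pi}m_\lambda\ge4h\exp\Big(\frac{\eta_0}{4h}-1\Big).$$
\item Let $N=\ell_0\ell_1\cdots\ell_r$ and $\varepsilon=(-1,1,\dots,1)$. Put $b_0=\val_p(\ell_0-1)$ and $b_i=\val_p(\ell_i+1)$ for $i\ge1$, numbered so that $b_1\ge\dots\ge b_r$. Then
$$\frac1e\sum_{\lambda\in\Pi}m_\lambda\ge b_0+\sum_{i=1}^r2^{i-1}b_i.$$
\end{enumerate}
\end{prop}

Inequality \eqref{intro1} is the case $h=1$, $\eta_0=r$ of (i). For the proof, let $T$ be the $\Oo$-algebra generated by the $T_q$, $q\nmid Np$, inside $\prod_{m_\lambda>0}\Oo$. Let $J$ be the ideal generated by the $T_q-1-q$. Thus $T$ is the local factor of the Hecke algebra at which the Eisenstein ideal is supported. The next lemma follows the standard analysis of reducible deformations (cf.\ \cite{WWE}).

\begin{lemma}\label{exponent}
One has $p^{2h}J\subset J^2$.
\end{lemma}
\begin{proof}
Let $\rho=(\rho_{ij}):G_\bfQ\to\GL_2(T\otimes E)$ be the product of the Galois representations attached to the $\lambda$ with $m_\lambda>0$. It is unramified outside $Np$, and its determinant is the cyclotomic character $\kappa$. By the Chebotarev theorem $\tr\rho$ takes values in $T$ and is congruent to $1+\kappa$ modulo $J$.

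Each factor is residually reducible at $p$, and hence ordinary (\cite[Theorem 2.6]{Edixhoven}, \cite[Theorem 3.1]{DDT}). Fix $\sigma_0$ in the inertia group $I_p$ with $\kappa(\sigma_0)\not\equiv1$ mod $p$. Choose a basis in which $\rho|_{I_p}$ is upper triangular with diagonal $(\kappa,1)$ and $\rho(\sigma_0)$ is diagonal. The traces of $\rho(\sigma)$ and $\rho(\sigma_0\sigma)$ show that $\rho_{11}$ and $\rho_{22}$ take values in $T$, with $\rho_{11}\equiv\kappa$ and $\rho_{22}\equiv1$ modulo $J$. Let $B$ and $C$ be the $T$-modules generated by the values of $\rho_{12}$ and $\rho_{21}$. They are finitely generated, by compactness. Also $BC\subset J$, because $\rho_{12}(\sigma)\rho_{21}(\tau)=\rho_{11}(\sigma\tau)-\rho_{11}(\sigma)\rho_{11}(\tau)$.

The function $z=\kappa^{-1}\rho_{21}$ is a cocycle with values in the finite module $M=C/JC$, on which $G_\bfQ$ acts through $\kappa^{-1}$. It vanishes on $I_p$. For $\ell\mid N$, its restriction to $I_\ell$ is a Frobenius-equivariant homomorphism $\bfZ_p(1)\to M$, so it is killed by $\ell^2-1$. Thus the class of $p^hz$ is trivial on every inertia group.

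Any such class is zero. Indeed, for an inertia group $I$ and a submodule $M'\subset M$ the map $H^1(I,M')\to H^1(I,M)$ is injective, since either $I$ acts trivially or $(M/M')^I=0$. So by induction on $\#M$ it suffices to treat $\bfF_p(-1)$. There the claim follows from Herbrand's theorem, as $p$ does not divide the Bernoulli number $B_2=1/6$. Hence $p^hz$ is a coboundary, and evaluating at $\sigma_0$ shows that $p^hz=0$. Therefore $p^hC\subset JC$, and $p^hBC\subset J^2$.

Next, $\sigma\mapsto\rho_{22}(\sigma)-1$ is a homomorphism from $G_\bfQ$ to the finite $p$-group $J/(J^2+BC)$. It is unramified outside $N$, so by class field theory it is killed by $p^h$. Its values generate the target over $T$, because $\rho_{11}\rho_{22}\equiv\kappa$ modulo $BC$ and therefore
$$\tr\rho-1-\kappa\equiv(1-\rho_{11})(\rho_{22}-1)\pmod{BC}.$$
So $p^hJ\subset J^2+BC$, and the lemma follows.
\end{proof}

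\begin{proof}[Proof of Proposition \ref{eis}]
(i) Consider the $\bfZ_p$-algebra generated by the $T_q$, $q\nmid N$, on $S_2(N)^\varepsilon$. By Ohta \cite[Theorem 3.1.3]{Ohta}, its quotient by the Eisenstein ideal is $\bfZ/p^{\eta_0}$. So $T/J$ surjects onto $\Oo/p^{\eta_0}$, and $\eta\ge e\eta_0$. By Lemma \ref{exponent}, $c\le2eh$. In the region $\eta\ge2c$ the function $2c\exp(\eta/2c-1)$ increases with $\eta$ and decreases with $c$. Hence Theorem \ref{main}(i) gives the claim.

(ii) Let $\bfT^\varepsilon$ be the completion, at the Eisenstein maximal ideal with signs $\varepsilon$, of the algebra generated by the $T_q$ ($q\nmid N$) and the $w_\ell$ on $M_2(\Gamma_0(N))$. Let $I$ be its Eisenstein ideal. Wake and Wang-Erickson \cite[Theorem 1.5.1]{WWE} prove that $\bfT^\varepsilon$ is a complete intersection, and that there is an exact sequence
$$0\to\bigoplus_{i=1}^r\bfZ/p^{b_i}\to I/I^2\to\bfZ/p^{b_0}\to0.$$
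Apply Proposition \ref{ci}(ii) with $T_0=\bfT^\varepsilon\otimes\Oo$. The cuspidal characters of this ring give distinct elements of $\Pi$, and omitting $T_p$ does not decrease their depths. The exact sequence gives $c_i\ge eb_i$ for $1\le i\le r$ (with $c_i=0$ for $i>g$) and $\sum c_i=e\sum_{i\ge0}b_i$. Hence $\sum2^{i-1}c_i\ge e\,(b_0+\sum_{i\ge1}2^{i-1}b_i)$.
\end{proof}

\begin{rem}
Part (i) needs no $R=\bfT$ theorem. This matters because for general signs $\bfT^\varepsilon$ need not even be Gorenstein \cite[\S1]{WWE}. When $N$ has prime factors congruent to $-1$ modulo $p$, Hsu \cite[\S3.2]{Hsu} had already found exponentially many congruent newforms, with varying signs, by using level raising results of Ribet and Yoo.
\end{rem}

\begin{example}
Let $p=5$, $\ell_0=41$, $\ell_1=19$ and $\varepsilon=(-1,1)$. By a computation in \cite[\S1]{WWE}, $\bfT^\varepsilon$ has rank $4$, and $I$ is minimally generated by $T_2-3$ and $T_{11}-12$. So $I/I^2\cong(\bfZ/5)^2$. The bound of \cite{BKK} is $\frac1e\sum m_\lambda\ge2$, while \eqref{intro4} gives $\frac1e\sum m_\lambda\ge3$. There are three congruent cuspidal systems, and each has $m_\lambda\le e$ by \eqref{mc}. Thus \eqref{intro4} is an equality here.
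\end{example}

\section{Congruences for general automorphic forms}\label{s4}

We use the framework of \cite[\S4]{BKK}, and $p$ is again arbitrary. Let $\bfT_0$ be a commutative $\Oo$-algebra of Hecke operators that preserves a lattice in a finite-dimensional space of automorphic forms and is diagonalizable over $E$. Let $\lambda_0:\bfT_0\to\Oo$ be the system of eigenvalues of $\pi_0$, and let $\Pi$ be the set of the remaining systems. Write $\bfT$ and $J$ for the images of $\bfT_0$ and $\ker\lambda_0$ in $\prod_{\lambda\in\Pi}\Oo$. For $\lambda\in\Pi$ let $m_\lambda$ be maximal with $\lambda\equiv\lambda_0$ modulo $\varpi^{m_\lambda}$. Let $n$ be the number of $\lambda$ with $m_\lambda>0$.

\begin{prop}\label{general}
Put $\eta=\len(\bfT/J)$, and let $c\ge1$ be any integer such that $\varpi^c$ kills $J/J^2$.
\begin{enumerate}[\rm(i)]
\item If $\eta\ge2c$, then $\sum_{\lambda\in\Pi}m_\lambda\ge2c\exp(\eta/2c-1)$.
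\item One has $\eta\le2c\log(n+1)$.
\item Suppose that the local factor of $\bfT_0$ through which $\lambda_0$ factors is a complete intersection. If $J/J^2\cong\bigoplus_i\Oo/\varpi^{c_i}$ with $c_1\ge c_2\ge\cdots$, then $\sum_{\lambda\in\Pi}m_\lambda\ge\sum_i2^{i-1}c_i$.
\end{enumerate}
\end{prop}
\begin{proof}
If $J=\bfT$ there is nothing to prove. Otherwise, as $\Oo\to\bfT/J$ is onto, exactly one maximal ideal of $\bfT$ contains $J$. Let $T$ be the corresponding local factor. Its characters are the $\lambda$ with $m_\lambda>0$. Replacing $(\bfT,J)$ by $(T,JT)$ changes neither $\bfT/J$ nor $J/J^2$, and the ring $T_0$ of section \ref{s2} is the local factor of $\bfT_0$ in (iii). Now apply Theorem \ref{main} and Proposition \ref{ci}. The bounds in (i) and (ii) only become weaker when $c$ is increased within the stated range.
\end{proof}

\begin{rem}\label{selmer}
Suppose that an $\Oo$-algebra $R$ surjects onto the local factor of $\bfT_0$, and let $\fp$ be the kernel of the induced map $R\to\Oo$. Then $J/J^2$ is a quotient of $\fp/\fp^2$. When $R$ is a Galois deformation ring, $\fp/\fp^2$ is dual to an adjoint Selmer group (see \cite{DDT}). So (i) and (ii) require only a lower bound for the congruence module and an upper bound for the \emph{exponent} of a Selmer group.
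\end{rem}

\section{Further examples}\label{s5}

\begin{example}[Adjoint Selmer groups]
Let $\pi_0$ be an elliptic newform. Suppose that its local Hecke algebra is a universal deformation ring and a complete intersection, as in \cite{Wiles95,TW}. Write the associated adjoint Selmer group as $\bigoplus_i\Oo/\varpi^{c_i}$ with $c_1\ge c_2\ge\cdots$. Then \cite{BKK} bounds the total depth below by the length $\sum c_i$ of this group. Proposition \ref{general}(iii) gives $\sum2^{i-1}c_i$, which is larger whenever the group is not a cyclic $\Oo$-module.
\end{example}

\begin{example}[Congruence numbers]
Let $f\in S_k(\Gamma_0(N))$ be a newform with rational coefficients. Let $\bfT_\bfZ$ be the ring generated by the $T_q$, $q\nmid N$, and let $d$ be its rank. Let $I$ be the kernel of the character $\lambda_f:\bfT_\bfZ\to\bfZ$. Define the congruence number $\mathcal N>0$ by $\lambda_f(\Ann I)=\mathcal N\bfZ$, and let $M$ be the exponent of the finite group $I/I^2$. Proposition \ref{general}(ii) applies at every prime $p$, including $2$, the Eisenstein primes and the divisors of $N$. It gives $\val_p(\mathcal N)\le2\val_p(M)\log d$. (If $p\nmid M$, then $p\nmid\mathcal N$ by Nakayama's lemma.) Together with \eqref{mc} this yields
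$$M\le\mathcal N\le M^{2\log d}.$$
\end{example}

\begin{example}[Congruences with lifts]
For Saito--Kurokawa lifts and the other lifts discussed in \cite[\S5]{BKK}, one has under suitable hypotheses an inequality $\len(\bfT/J)\ge v(L)$, where $L$ is a normalized special $L$-value. Whenever such an inequality holds, $\varpi^c$ kills $J/J^2$ and $v(L)\ge2c$, Proposition \ref{general}(i) improves the bound $\sum m_\lambda\ge v(L)$ to
$$\sum_{\lambda\in\Pi}m_\lambda\ge2c\exp\Big(\frac{v(L)}{2c}-1\Big).$$
\end{example}

\end{document}
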